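\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\coef}[1]{\langle u^{#1}\rangle\,}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Dn}{\mathsf{D}}
\numberwithin{equation}{section}

\begin{document}

\title[Partial sum rules for $q$KZ]{A short proof of the partial sum rules
relating the $q$KZ equation to punctured plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Gier, Pyatov and Zinn-Justin showed that certain partial sums of components of
the polynomial solution of the $q$-deformed Knizhnik--Zamolodchikov equation with
reflecting boundaries are given, in the homogeneous limit, by determinants which
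enumerate weighted punctured cyclically symmetric transpose complement plane
partitions. We give a short proof of this theorem. It starts from the exchange
relation and the top component of the solution, quotes no integral formula and no
antisymmetrisation identity, and covers even and odd sizes at once. We also recover
the discrete Hirota equation for the determinants.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The octahedron recurrence, or discrete Hirota equation \cite{Hirota}, ties together
six neighbouring values of a function on $\mathbb Z^3$:
\begin{multline}
f(h,i,j)f(h-2,i,j)=f(h-1,i-1,j)f(h-1,i+1,j)\\
+\tau^2f(h-1,i,j-1)f(h-1,i,j+1).
\label{Hirota}
\end{multline}
One of its solutions is a family of determinants $T(L,p,k)$ which count punctured
cyclically symmetric transpose complement plane partitions (PCSTCPPs) with a weight
$\tau^2$. De Gier, Pyatov and Zinn-Justin \cite{GPZ} found that these determinants
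are also partial sums of components of the solution of the $q$-deformed
Knizhnik--Zamolodchikov ($q$KZ) equation with reflecting boundaries, where
$\tau=-q-q^{-1}$. Their theorem, Proposition~\ref{main} below, extends the full sum
rules conjectured by Di Francesco \cite{DF07} and proved by Di Francesco and
Zinn-Justin \cite{DFZJ07}.

The proof in \cite{GPZ} rests on three results. The first is the theorem of
\cite{DFZJ07} that certain multiple contour integrals, indexed by non-decreasing
sequences, are linear combinations of the components. It requires the action of the
Temperley--Lieb generators on sequences with entries of arbitrary multiplicity. The
second is an inductive evaluation of the coefficients in these combinations. The
third is a strengthening of an antisymmetrisation identity conjectured in
\cite{DFZJ08} and proved by Zeilberger \cite{Zeil}; another proof is in \cite{FZJ}.
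The two parities of the size $L$ are then computed separately.

We keep the integrals and the linear combinations of Di Francesco and Zinn-Justin,
but need much less about them, and prove all that we need. Two observations make
this possible. First, we do not have to check that the integrals solve the $q$KZ
equation. It is enough to pass from the top component to the required combinations
by changing one entry of the sequence at a time, and this can be arranged so that a
generator only ever acts on an entry of multiplicity one. The integral formula then
comes down to an identity in a single integration variable. Second, in the
homogeneous limit the integrand contains a product $\prod_{\ell\le m}(Y_m-X_\ell)$
in which $X_\ell$ has no pole. Under the integral the $X_\ell$ can simply be erased
from this product, and what remains is a determinant.

The closest relative of the second step is the identity
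\begin{equation}
\operatorname{AS}\prod_{\ell\le m}(Y_m-X_\ell)=\det\bigl(Y_\ell^m-X_\ell^m\bigr)
\label{AFKNT}
\end{equation}
of Aigner, Fischer, Konvalinka, Nadeau and Tewari \cite[Lemma 3.1]{AFKNT}. Fischer
and H\"ongesberg \cite{FH} applied it to vertically symmetric alternating sign
matrices, with quadratic substitutions like ours; see \cite{FR} for recent
developments. Our Lemma~\ref{erase} is a consequence of \eqref{AFKNT}, but it is
easier and we prove it directly.

The proof of the theorem occupies Section~\ref{se:proof}. For completeness,
Section~\ref{se:hirota} derives \eqref{Hirota}. The comparison of special cases of
$T$ with alternating sign matrices in \cite[Proposition 3]{GPZ} is a separate result
and is not treated here.

We take $q$ generic and write $[x]=(q^x-q^{-x})/(q-q^{-1})$, so that $\tau=-[2]$.
These $q$-numbers satisfy
\begin{equation}
[x+1]+\tau[x]+[x-1]=0,\qquad [x][y]-[x-1][y+1]=[y-x+1].
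\label{qnum}
\end{equation}
The coefficient of $u^j$ in a series $f$ is denoted by $\coef{j}f$.

\section{The $q$-deformed Knizhnik--Zamolodchikov equation}

Fix $L\ge2$ and write $L=2n+\epsilon$ with $\epsilon\in\{0,1\}$.

\begin{defn}
A \textbf{Dyck path} of length $L$ is a word in up steps $\U$ and down steps $\Dn$
which leads from height $0$ to height $\epsilon$ and never goes below $0$. The set
of these paths is $\D_L$. If $L$ is odd we append an \textbf{auxiliary} down step.
Each up step is then joined by an \textbf{arch} to the first later down step that
returns to its starting height.
\end{defn}

The Temperley--Lieb generators $e_1,\dots,e_{L-1}$ act on the span of $\D_L$ as
follows. If the steps $i$ and $i+1$ of $\alpha$ form an arch, then
$e_i\ket\alpha=\tau\ket\alpha$. Otherwise $e_i$ replaces the two arches $\{i,j\}$ and
$\{i+1,k\}$ by $\{i,i+1\}$ and $\{j,k\}$.

Let $\ket\Psi=\sum_\alpha\psi_\alpha(x_1,\dots,x_L)\ket\alpha$ have components which
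are Laurent polynomials in the $q^{x_i}$, and let $\pi_i$ interchange $x_i$ and
$x_{i+1}$. The level one $q$KZ equation with reflecting boundaries consists of the
\textbf{exchange relation}
\begin{equation}
\frac{[1-x_i+x_{i+1}]-[x_i-x_{i+1}]\,e_i}{[1+x_i-x_{i+1}]}\,\ket\Psi=\pi_i\ket\Psi,
\qquad 1\le i\le L-1,
\label{exchange}
\end{equation}
together with invariance under $x_1\mapsto-x_1$ and under $x_L\mapsto3-x_L$.

The solution studied in \cite{DF07,DFZJ07,GPZ} is the one of minimal degree. It is
specified by its component on the highest path $\Omega$, which is
\begin{multline}
\psi_\Omega=\prod_{1\le i<j\le L-n}[1+x_i-x_j][1-x_i-x_j]\\
\times\prod_{L-n<i<j\le L}[1+x_i-x_j][x_i+x_j-2].
\label{top}
\end{multline}
This is formula (2.6) of \cite{DF07}, with $z_i=q^{2x_i}$ and a constant and a
symmetric monomial removed; odd sizes are obtained there by setting the last $z$ to
zero. At $x=0$ it gives $\tau^{n(n-1)/2}$, the normalisation of \cite{GPZ}. The only
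properties of $\ket\Psi$ that we use are \eqref{exchange} and \eqref{top}.

\section{Partial sums}

For $0\le p\le\lfloor(L-1)/2\rfloor$ put
\[
s=n-p,\qquad \tilde p=\lfloor(L-1)/2\rfloor-p=s-1+\epsilon,
\]
and let $\Omega(L,p)=\U^{\tilde p}(\U\Dn)^{p+1}\Dn^{\tilde p}$, the auxiliary step
included. In particular $\Omega(L,0)=\Omega$. The set $\D_{L,p}$ consists of the
paths lying weakly above $\Omega(L,p)$. These are the paths
\[
\alpha=\U^{\tilde p}\,\beta\,\Dn^{\tilde p},\qquad \beta\in\D_{2p+2}.
\]
The region between such a path and $\Omega(L,p)$ is a union of tilted square boxes.
Let $c_{\alpha,p}$ be their signed number, a box centred at height $\tilde p+h$ being
counted with sign $(-1)^{h-1}$.

Call the second, fourth, \dots\ steps of $\beta$ its \emph{even steps}. Then
\begin{equation}
c_{\alpha,p}=\text{number of even steps of $\beta$ which are up steps.}
\label{ceven}
\end{equation}
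Indeed, both sides vanish for $\Omega(L,p)$. Adding a box turns two steps $k,k+1$ of
$\beta$ from $\Dn\U$ into $\U\Dn$, and this changes each side by $(-1)^k$.

The partial sums are the following quantities in the homogeneous limit $x=0$:
\begin{equation}
S(L,p|t)=\sum_{\alpha\in\D_{L,p}}t^{c_{\alpha,p}}\,\psi_\alpha(0,\dots,0),\qquad
S_\pm(L,p)=S(L,p|\tau^{\pm1}).
\end{equation}

\begin{example}
For $L=5$ the components, taken from \cite{DF07,GPZ}, are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|ccccc|}
\hline
\alpha&\mathsf{UDUDU}&\mathsf{UUDDU}&\mathsf{UDUUD}&\mathsf{UUDUD}&\mathsf{UUUDD}\\
\hline
\psi_\alpha(0)&\tau^2(2+\tau^2)&\tau^3&\tau(2+\tau^2)&1+2\tau^2&\tau\\
c_{\alpha,2}&0&1&1&2&1\\
\hline
\end{array}
\]
Hence $S(5,2|t)=\tau^2(2+\tau^2)+t(3\tau+2\tau^3)+t^2(1+2\tau^2)$.
\end{example}

\section{Plane partitions and the discrete Hirota equation}

With $k'=L-2p-k$, define $T(L,p,k)=\det_{1\le\ell,m\le p}T_{\ell m}(k,k')$, where
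\begin{align}
T_{\ell m}(k,k')&=\sum_r\binom{\ell+k-1}{r-\ell}\binom{m+k'}{2m-r}\tau^{2(2m-r)}
\notag\\
&=\coef{2m-\ell}(1+u)^{\ell+k-1}(1+\tau^2u)^{m+k'}.
\label{Tdef}
\end{align}
An empty determinant equals $1$. The main theorem of \cite{GPZ} is the following.

\begin{prop}
\label{main}
Let $0\le p\le\lfloor(L-1)/2\rfloor$ and $\nu=\binom n2-\binom{p+1}2$. Then
\begin{equation}
S_+(L,p)=\tau^{\nu}\,T(L,p,n-p),\qquad S_-(L,p)=\tau^{\nu}\,T(L,p,n-p+1).
\label{S=T}
\end{equation}
More generally, for every $t$,
\begin{equation}
S(L,p|t)=\tau^{\binom s2}\det_{1\le\ell,m\le p}
\Bigl(\coef{2m-\ell}(1+tu)(\tau+u)^{\ell+s-1}(1+\tau u)^{m+\tilde p}\Bigr).
\label{St}
\end{equation}
\end{prop}
\noindent
The proof is given in Section~\ref{se:proof}.

\subsection{Punctured plane partitions}
Let $k,k'\ge0$. Consider lattice paths with steps $(0,-1)$ and $(1,-1)$ above the
horizontal axis and steps $(0,-1)$ and $(-1,-1)$ below it. Give weight $\tau^2$ to
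each vertical step below the axis. Summing over the point $(r,0)$ at which a path
meets the axis, we see that $T_{\ell m}(k,k')$ is the total weight of the paths from
$(\ell,\ell+k-1)$ to $(m-k',-m-k')$. By the Lindstr\"om--Gessel--Viennot lemma
\cite{LGV}, $T(L,p,k)$ is the total weight of the families of $p$ non-intersecting
paths between these points. Such families are the standard encoding of PCSTCPPs
\cite{CK}, and this is how their $\tau^2$-weight is defined in
\cite[Section 4.1]{GPZ}. Thus \eqref{S=T} identifies $\tau^{-\nu}S_\pm(L,p)$ with
generating functions of PCSTCPPs.

\subsection{The bilinear relation}
In the coordinates $h=L-p-k$, $i=2p+k-L$, $j=p+k$, equation \eqref{Hirota} for $T$
takes the following form.

\begin{prop}[\cite{GPZ}]
\label{bilinear}
For $p\ge2$,
\begin{multline*}
T(L,p,k)\,T(L-2,p-2,k+2)=T(L-1,p-2,k+2)\,T(L-1,p,k)\\
+\tau^2\,T(L-2,p-1,k)\,T(L,p-1,k+2).
\end{multline*}
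\end{prop}
\noindent
The proof is given in Section~\ref{se:hirota}.

\section{Proof of the determinant formula}
\label{se:proof}

In this section the steps of a path are numbered $1,\dots,L$ \emph{from right to
left}, and the auxiliary step has number $0$. Step $j$ thus carries the variable
$x_{L+1-j}$. The operators $e_i$ and $\pi_i$ now refer to the steps $i$ and $i+1$ in
this numbering. \emph{Gap} $j$ is the space immediately to the left of step $j$, and
gap $0$ is the space immediately to the right of step $1$.

\subsection{Marked arches}
A sequence $b=(b_1,\dots,b_n)$ places one \emph{mark} in gap $b_\ell$ for each
$\ell$. If $L$ is odd there is one further mark, which always stays in gap $0$. The
\emph{index} of an arch is the number of marks under it minus the number of other
arches under it. An arch $\{j,k\}$ has $(|k-j|-1)/2$ arches under it, so its index
depends only on $j$, $k$ and $b$. Following \cite{DFZJ08,DFZJ07}, set
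\[
C_b(\alpha)=\prod_{\text{arches of }\alpha}[\,\text{index}\,],
\]
and extend $C_b$ linearly. When exactly one entry of $b$ equals $i$, we write $b^\pm$
for the sequences in which that entry is changed to $i\pm1$. Part (b) of the next
lemma is the multiplicity one case of \cite[Theorem 1]{DFZJ07}.

\begin{lemma}
\label{marks}
\textup{(a)} If $C_b(\alpha)\ne0$ and $j\ge1$, then the number of down steps of
$\alpha$ numbered $\ge j$ is at most the number of entries $b_\ell\ge j$.

\textup{(b)} If $1\le i\le L-1$ and exactly one entry of $b$ equals $i$, then
\[
C_b(e_i\alpha)=C_{b^-}(\alpha)+\tau\,C_b(\alpha)+C_{b^+}(\alpha).
\]
\end{lemma}

\begin{proof}
(a) No index is zero, and in fact all are positive. For an arch of positive index
covers at least as many marks as arches, itself included. So if all arches under a
given arch have positive index, summing over the outermost of them shows that the
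given arch has index $\ge0$, hence $>0$. Now the down steps numbered $\ge j$ are the
right ends of the arches contained in the steps $\ge j$. Summing over the outermost
of these arches gives the claim.

(b) If $\{i,i+1\}$ is an arch of $\alpha$, then $e_i\alpha=\tau\alpha$ and
$C_{b^\pm}(\alpha)=0$. Otherwise let $\{i,j\}$ and $\{i+1,k\}$ be arches of $\alpha$,
of indices $\mu$ and $\mu'$. Passing to $b^-$ changes only $\mu$, by $\sigma=\pm1$.
Passing to $b^+$ changes only $\mu'$, by $\sigma'=\pm1$. In $e_i\alpha$ the arch
$\{i,i+1\}$ has index $1$. There are three configurations:
\[
\begin{array}{c|ccc}
&j<i<k&i<k<j&k<j<i\\ \hline
(\sigma,\sigma')&(1,1)&(-1,1)&(1,-1)\\
\text{index of }\{j,k\}&\mu+\mu'&\mu-\mu'&\mu'-\mu
\end{array}
\]
All other arches contribute a common factor, so we must show that
\[
[\sigma'\mu+\sigma\mu']=[\mu+\sigma][\mu']+\tau[\mu][\mu']+[\mu][\mu'+\sigma'].
\]
For $\sigma=\sigma'=1$ this follows from \eqref{qnum}. The other two cases follow
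from this one by changing the sign of $\mu$ or of $\mu'$.
\end{proof}

For $\eta\in\{0,1\}^p$ put $|\eta|=\eta_1+\dots+\eta_p$ and
\[
b(\eta)=(1,2,\dots,s,\ s+2-\eta_1,\ s+4-\eta_2,\ \dots,\ s+2p-\eta_p).
\]
These are the sequences used in \cite{GPZ}. They are strictly increasing, with
entries between $1$ and $L-1$.

\begin{lemma}
\label{weights}
The sum $\sum_\eta t^{|\eta|}C_{b(\eta)}(\alpha)$ equals $t^{c_{\alpha,p}}$ if
$\alpha\in\D_{L,p}$, and $0$ otherwise. In particular, taking $p=0$, we have
$C_{(1,\dots,n)}(\alpha)=\delta_{\alpha,\Omega}$.
\end{lemma}

\begin{proof}
The sequence $b(0)$ lists the non-auxiliary down steps of $\Omega(L,p)$, and
$b(\eta)\le b(0)$ entrywise. By Lemma~\ref{marks}(a), $C_{b(\eta)}(\alpha)$ therefore
vanishes unless $\alpha$ lies weakly above $\Omega(L,p)$.

Let $\alpha=\U^{\tilde p}\beta\Dn^{\tilde p}$. The even steps of $\beta$ are numbered
$s+2\ell$ with $0\le\ell\le p$. Each has its own mark next to it, on its left if
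$\eta_\ell=0$ and on its right if $\eta_\ell=1$, where $\eta_0=0$. Each of the last
$\tilde p$ down steps has its own mark on its left. This accounts for all the marks.

Every arch of $\alpha$ has exactly one end of these two kinds, and so owns exactly
one mark. Its index is thus $1$ if its own mark lies under it, and $0$ otherwise.
Consequently $C_{b(\eta)}(\alpha)=1$ if the $\ell$ with $\eta_\ell=1$ are exactly
those for which step $s+2\ell$ is an up step, and $C_{b(\eta)}(\alpha)=0$ otherwise.
(Step $s$ is always a down step.) Now use \eqref{ceven}.
\end{proof}

\subsection{The integral formula}
Put $A(v,w)=1+\tau w+vw$. If $v=[x]/[x-1]$ and $w=[y]/[y-1]$, then \eqref{qnum} gives,
with $\kappa=[x-1][y-1]$,
\begin{equation}
\begin{aligned}
[x-y]&=\kappa\,(w-v),&\qquad [1+y-x]&=\kappa\,A(v,w),\\
[1-x-y]&=\kappa\,(1-vw),&\qquad [x+y-2]&=\kappa\,(\tau+v+w).
\end{aligned}
\label{dict}
\end{equation}
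As in \cite{GLS}, we use such variables as coordinates near the homogeneous point.
Define
\[
v_j=\frac{[x_{L+1-j}]}{[x_{L+1-j}-1]},\qquad
\varphi_\alpha=\psi_\alpha\,
\frac{\prod_{i=1}^L[x_i-1]^{2n}}{\prod_{1\le i<j\le L}[1+x_i-x_j][1-x_i-x_j]}.
\]
The point $x=0$ becomes $v=0$, and there $\varphi_\alpha=\psi_\alpha$. By
\eqref{dict}, the exchange relation \eqref{exchange} for
$\ket\varphi=\sum_\alpha\varphi_\alpha\ket\alpha$ reads
\begin{equation}
e_i\ket\varphi=\nabla_i\ket\varphi,\qquad
\nabla_i=\frac{A(v_{i+1},v_i)}{v_i-v_{i+1}}\,(1-\pi_i),
\label{exchange2}
\end{equation}
and \eqref{top} becomes
\begin{equation}
\varphi_\Omega=\prod_{1\le i<j\le n}A(v_i,v_j)(\tau+v_i+v_j)\
\prod_{i=1}^n\frac{A(v_i,v_i)^\epsilon}{\prod_{j=i+1}^LA(v_i,v_j)(1-v_iv_j)}.
\label{top2}
\end{equation}
Here the powers of $[x_{L+1-i}-1]$ cancel for $i>n$. For $i\le n$ they leave the
exponent $2n+2(n-1)-2(L-1)=-2\epsilon$, which gives the factor $A(v_i,v_i)^\epsilon$.

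Choose $\rho>0$ so small that $A(u,v)$ and $1-uv$ do not vanish for
$|u|,|v|\le\rho$, and let all $|v_j|<\rho$. The symbol $\oint$ denotes integration of
every variable $u_\ell$ over $|u_\ell|=\rho$, with measure
$\mathrm{d}u_\ell/2\pi\mathrm{i}$. Set
\begin{align*}
F_n&=\prod_{\ell<m}(u_m-u_\ell)(\tau+u_\ell+u_m)A(u_\ell,u_m)
\prod_{\ell\le m}(1-u_\ell u_m)\prod_{\ell}A(u_\ell,u_\ell)^\epsilon,\\
g_i(u)&=\prod_{j=1}^i\frac1{u-v_j}\prod_{j=i+1}^L\frac1{A(u,v_j)},
\end{align*}
where $\ell$ and $m$ run from $1$ to $n$, and define
\[
\Phi_b=\sum_\alpha C_b(\alpha)\,\varphi_\alpha,\qquad
I_b=\oint F_n\prod_{\ell=1}^n\frac{g_{b_\ell}(u_\ell)}{\prod_{j=1}^L(1-u_\ell v_j)}.
\]
Up to the change of variables, $I_b$ is the integral introduced in \cite{DFZJ07}.

\begin{lemma}
\label{integral}
If $1\le b_1<\dots<b_n\le L-1$, then $\Phi_b=I_b$.
\end{lemma}

\begin{proof}
We show that $J=\Phi$ and $J=I$ satisfy the same recurrence with the same initial
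values.

\emph{Recurrence.} If $1\le i\le L-1$ and exactly one entry of $b$ equals $i$, then
\begin{equation}
J_{b^+}=(\nabla_i-\tau)J_b-J_{b^-}.
\label{rec}
\end{equation}
For $\Phi$ this is \eqref{exchange2} combined with Lemma~\ref{marks}(b). In $I_b$,
every factor except the single $g_i$ is symmetric in $v=v_i$ and $w=v_{i+1}$. It is
therefore enough to check that $\nabla_ig_i=g_{i-1}+\tau g_i+g_{i+1}$. Up to a common
symmetric factor, $g_{i-1}$, $g_i$ and $g_{i+1}$ are $(u-v)(u-w)$, $(u-w)A(u,v)$ and
$A(u,v)A(u,w)$. Both sides then equal $A(w,v)A(u,u)$, because
\begin{align*}
(u-w)A(u,v)-(u-v)A(u,w)&=(v-w)A(u,u),\\
(u-v)(u-w)+\tau(u-w)A(u,v)+A(u,v)A(u,w)&=A(w,v)A(u,u).
\end{align*}

\emph{Initial values.} Suppose that $b$ begins with $1,2,\dots,k$, and integrate over
$u_1,\dots,u_k$ in turn. Once $u_1=v_1,\dots,u_{\ell-1}=v_{\ell-1}$, the factors
$u_\ell-u_j$ of $F_n$ cancel all poles in $u_\ell$ except the simple pole at
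$v_\ell$. For $k=n$ the residue is \eqref{top2}. Together with Lemma~\ref{weights}
this gives
\[
I_{(1,\dots,n)}=\varphi_\Omega=\Phi_{(1,\dots,n)}.
\]
Suppose instead that $b$ begins with $1,\dots,k-1$ and that $b_k=k-1$, for some
$k\ge1$. Then no pole in $u_k$ is left, so $I_b=0$. Also $\Phi_b=0$ by
Lemma~\ref{marks}(a), since every path has at least $n-k+1$ down steps numbered
$\ge k$, while at most $n-k$ entries of $b$ are $\ge k$.

\emph{Induction.} Argue by induction on the sum of the entries. Take a strictly
increasing sequence other than $(1,\dots,n)$, and let $k$ be the first place at which
its entry exceeds $k$. Write it as $b^+$, where $b$ is obtained by lowering that
entry by one, to $i\ge k$. Then $b$ is strictly increasing. If $i>k$, so is $b^-$.
If $i=k$, then $b^-$ is one of the sequences for which $\Phi$ and $I$ both vanish.
In either case \eqref{rec} gives $\Phi_{b^+}=I_{b^+}$.
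\end{proof}

\subsection{The homogeneous limit}
At $v=0$ we have $g_i(u)=u^{-i}$. Lemmas~\ref{weights} and~\ref{integral} give
\[
S(L,p|t)=\oint F_n\prod_{\ell=1}^su_\ell^{-\ell}\,
\prod_{\ell=1}^p\frac{1+tu_{s+\ell}}{u_{s+\ell}^{\,s+2\ell}}.
\]
Since
\[
F_n(0,u_2,\dots,u_n)=F_{n-1}(u_2,\dots,u_n)\prod_{m=2}^nu_m(\tau+u_m)(1+\tau u_m),
\]
the first $s$ integrations, done in turn, are residues at simple poles at $0$. The
$\ell$-th of them produces a factor $\tau^{\ell-1}$. After renaming the remaining
variables,
\begin{equation}
S(L,p|t)=\tau^{\binom s2}\oint F_p\prod_{\ell=1}^p
\frac{(1+tu_\ell)(\tau+u_\ell)^s(1+\tau u_\ell)^s}{u_\ell^{2\ell}}.
\label{pfold}
\end{equation}
Now put $X(u)=u(\tau+u)$ and $Y(u)=X(1/u)=(1+\tau u)/u^2$, and write
$X_\ell=X(u_\ell)$, $Y_\ell=Y(u_\ell)$. Then
\begin{align*}
(u_m-u_\ell)(\tau+u_\ell+u_m)&=X_m-X_\ell,\\
(1-u_\ell u_m)A(u_\ell,u_m)&=u_m^2\,(Y_m-X_\ell).
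\end{align*}
With $f(u)=(1+tu)(\tau+u)^s(1+\tau u)^sA(u,u)^{\epsilon-1}$, the integral in
\eqref{pfold} is therefore the left-hand side of the following identity.

\begin{lemma}
\label{erase}
Let $f$ and $X$ be holomorphic on $|u|\le\rho$, and let $Y$ be continuous on
$|u|=\rho$. Then
\[
\oint\prod_{\ell=1}^pf(u_\ell)\prod_{\ell<m}(X_m-X_\ell)\prod_{\ell\le m}(Y_m-X_\ell)
=\det_{1\le\ell,m\le p}\Bigl(\oint fX^{\ell-1}Y^m\Bigr).
\]
\end{lemma}

\begin{proof}
We replace $P_m=\prod_{\ell\le m}(Y_m-X_\ell)$ by $Y_m^m$, for $m=1,2,\dots,p$ in
turn. At stage $m$, write $P_m-Y_m^m=\sum_{j=0}^{m-1}a_jY_m^j$. The $a_j$ are
polynomials symmetric in $X_1,\dots,X_m$, and the factors $P_{m+1},\dots,P_p$ are
also symmetric in these variables. The term $j=0$ contributes nothing, because its
integrand is holomorphic in $u_m$. For $1\le j<m$ the integrand contains
$Y_j^jY_m^j$. It is then odd under $u_j\leftrightarrow u_m$, because of the
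Vandermonde factor, and again contributes nothing.

We are left with $\oint\det(X_m^{\ell-1})\prod_mf(u_m)Y_m^m$. The variable $u_m$ can
be integrated inside column $m$, which gives the result.
\end{proof}

For odd $L$ we have $\tilde p=s$, and $\oint fX^{\ell-1}Y^m$ is exactly the entry in
\eqref{St}. For even $L$ we have $\tilde p=s-1$. Since $1+Y^{-1}=A(u,u)/(1+\tau u)$,
the entry in \eqref{St} is now
\[
\oint fX^{\ell-1}\bigl(Y^m+Y^{m-1}\bigr).
\]
As $\oint fX^{\ell-1}=0$, this matrix differs from that of Lemma~\ref{erase} by
unitriangular column operations. This proves \eqref{St}.

Finally, the substitution $u\mapsto\tau u$ in \eqref{Tdef} shows that
\[
\coef{2m-\ell}(\tau+u)^{\ell+k-1}(1+\tau u)^{m+k'}
=\tau^{2\ell-2m+k-1}\,T_{\ell m}(k,k').
\]
The determinant of the left-hand side is therefore $\tau^{p(k-1)}T(L,p,k)$. For
$t=\tau$, the determinant in \eqref{St} is this one with $(k,k')=(s,\tilde p+1)$. For
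$t=\tau^{-1}$, it is $\tau^{-p}$ times this one with $(k,k')=(s+1,\tilde p)$. In both
cases $k+k'=L-2p$, and the total power of $\tau$ is $\binom s2+p(s-1)=\nu$. This
proves \eqref{S=T} and completes the proof of Proposition~\ref{main}.\qed

\begin{example}
For $L=5$ and $p=2$ we have $s=\tilde p=0$, and \eqref{St} reads
\[
S(5,2|t)=\det\begin{pmatrix}t+\tau&t\tau^2\\
\tau&2\tau+\tau^3+t(1+2\tau^2)\end{pmatrix},
\]
in agreement with Example~1.
\end{example}

\section{Proof of the bilinear relation}
\label{se:hirota}

This is the argument of \cite[Section 7]{GPZ}, shortened by using \eqref{Tdef} and
the Desnanot--Jacobi identity. Write $T_p(k,k')$ for $T(L,p,k)$. From \eqref{Tdef} we
read off that $T_{\ell0}=0$ for $\ell\ge1$, that $T_{\ell1}=\delta_{\ell,2}$ for
$\ell\ge2$, and that
\begin{align}
T_{\ell+2,m+1}(k,k'-1)&=T_{\ell m}(k+2,k'),\label{shift}\\
T_{\ell m}(k,k'-1)+\tau^2T_{\ell+1,m}(k,k'-1)
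&=T_{\ell m}(k,k')+\tau^2T_{\ell,m-1}(k,k').\label{contig}
\end{align}
The second relation expresses that $1+\tau^2u(1+u)=(1+\tau^2u)+\tau^2u^2$.

Let $M=M_p(k,k')$ be the matrix of size $p+1$ with entries $T_{\ell m}(k,k'-1)$ in
the columns $m\le p$ and $(-\tau^2)^{p+1-\ell}$ in the last column. For
$\ell=1,\dots,p$ in turn, add $\tau^2$ times row $\ell+1$ to row $\ell$. The last
column becomes $(0,\dots,0,1)$, and \eqref{contig} shows that
$\det M_p(k,k')=T_p(k,k')$.

Let $M^I_J$ be the minor of $M$ with the rows $I$ and the columns $J$ deleted.
Deleting the last row gives
\[
M^{p+1}_{p+1}=T_p(k,k'-1),\qquad M^{p+1}_p=-\tau^2\,T_{p-1}(k,k').
\]
If the first row is deleted, the first column becomes $(1,0,\dots,0)$. Expanding
along it and using \eqref{shift}, we get
\begin{gather*}
M^1_{p+1}=T_{p-1}(k+2,k'),\qquad M^{1,p+1}_{p,p+1}=T_{p-2}(k+2,k'),\\
M^1_p=\det M_{p-2}(k+2,k'+1)=T_{p-2}(k+2,k'+1).
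\end{gather*}
The Desnanot--Jacobi identity
$\det M\cdot M^{1,p+1}_{p,p+1}=M^1_pM^{p+1}_{p+1}-M^1_{p+1}M^{p+1}_p$ is now
Proposition~\ref{bilinear}.\qed

\begin{thebibliography}{99}

\bibitem{AFKNT} F.~Aigner, I.~Fischer, M.~Konvalinka, P.~Nadeau and V.~Tewari,
\emph{Alternating sign matrices and totally symmetric plane partitions},
FPSAC 2020, arXiv:2005.12448.

\bibitem{CK} M.~Ciucu and C.~Krattenthaler, \emph{Plane partitions II: $5\frac12$
symmetry classes}, Adv. Stud. Pure Math. \textbf{28} (2000), 81--103,
arXiv:math/9808018.

\bibitem{DF07} P.~Di Francesco, \emph{Open boundary quantum Knizhnik--Zamolodchikov
equation and the weighted enumeration of plane partitions with symmetries},
J. Stat. Mech. (2007), P01024, arXiv:math-ph/0611012.

\bibitem{DFZJ07} P.~Di Francesco and P.~Zinn-Justin, \emph{Quantum
Knizhnik--Zamolodchikov equation: reflecting boundary conditions and combinatorics},
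J. Stat. Mech. (2007), P12009, arXiv:0709.3410.

\bibitem{DFZJ08} P.~Di Francesco and P.~Zinn-Justin, \emph{Quantum
Knizhnik--Zamolodchikov equation, totally symmetric self-complementary plane
partitions and alternating sign matrices}, Theor. Math. Phys. \textbf{154} (2008),
arXiv:math-ph/0703015.

\bibitem{FH} I.~Fischer and H.~H\"ongesberg, \emph{Alternating sign matrices with
reflective symmetry and plane partitions: $n+3$ pairs of equivalent statistics and a
Cauchy-type identity}, arXiv:2207.04469.

\bibitem{FR} I.~Fischer and M.~Reibnegger, \emph{A new antisymmetrizer-to-determinant
formula and a conjecture of Colomo and Pronko}, arXiv:2608.24548.

\bibitem{FZJ} T.~Fonseca and P.~Zinn-Justin, \emph{On the doubly refined enumeration
of alternating sign matrices and totally symmetric self-complementary plane
partitions}, Electron. J. Combin. \textbf{15} (2008), R81, arXiv:0803.1595.

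\bibitem{GLS} J.~de Gier, A.~Lascoux and M.~Sorrell, \emph{Deformed Kazhdan--Lusztig
elements and Macdonald polynomials}, arXiv:1007.0861.

\bibitem{GPZ} J.~de Gier, P.~Pyatov and P.~Zinn-Justin, \emph{Punctured plane
partitions and the $q$-deformed Knizhnik--Zamolodchikov and Hirota equations},
J. Combin. Theory Ser. A \textbf{116} (2009), arXiv:0712.3584.

\bibitem{Hirota} R.~Hirota, \emph{Discrete analogue of a generalized Toda equation},
J. Phys. Soc. Japan \textbf{50} (1981), 3785--3791.

\bibitem{LGV} B.~Lindstr\"om, \emph{On the vector representations of induced
matroids}, Bull. London Math. Soc. \textbf{5} (1973), 85--90; I.~M.~Gessel and
X.~Viennot, \emph{Binomial determinants, paths, and hook length formulae},
Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{Zeil} D.~Zeilberger, \emph{Proof of a conjecture of Philippe Di Francesco
and Paul Zinn-Justin related to the $q$KZ equations and to Dave Robbins' two favorite
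combinatorial objects}, Personal Journal of Shalosh B. Ekhad and Doron Zeilberger
(2007).

\end{thebibliography}

\end{document}
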